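\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}

\title{A short proof of the sub-relaxation limit theorems for TASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Liu proved that, before the relaxation time $L^{3/2}$, TASEP on a ring of size $L$ with flat or step initial condition fluctuates like TASEP on the line. The limits are the Airy$_1$ process, the Airy$_2$ process and, at a shock, the maximum of two independent Tracy-Widom variables. We give a short proof of these results. A one-step replacement argument shows that last passage times with periodic weights are stochastically smaller than those with independent weights. As a consequence, one linear upper bound on the weights of all paths holds in both models. This bound confines the relevant paths to a strip and eliminates the competing blocks of the step initial condition. No lower tail estimate is used.
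\end{abstract}

\section{Introduction and results}

A particle system in the KPZ class builds up correlations over a distance $t^{2/3}$ in time $t$. On a ring of size $L$, it should therefore be unaffected by the ring until $t$ reaches the relaxation time scale $L^{3/2}$. For the totally asymmetric simple exclusion process (TASEP), limit laws on that scale were found in \cite{Pr,BL2}, and Baik and Liu \cite{BL} determined the fluctuations at earlier times. The purpose of this paper is to give a short proof of the three theorems of \cite{BL}.

In the \emph{infinite TASEP}, particles at $\cdots<x_0(t)<x_1(t)<\cdots$ on $\Z$ independently attempt to jump one step to the right at rate $1$, and jumps to occupied sites are suppressed. In the \emph{periodic TASEP}, the particles $k$ and $k+N$ share a clock, and $x_{k+N}(t)=x_k(t)+L$. This is TASEP with $N$ particles on a ring of size $L$, with the winding numbers recorded. We fix a density $\rho\in(0,1/2]$, put $L=[N/\rho]$, and let $N\to\infty$ along times $t=t_N$ with
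\begin{equation}\label{eq:sub}
t\to\infty,\qquad t^{2/3}\log t=o(N).
\end{equation}
This includes the range $t=O(N^{3/2-\epsilon})$ treated in \cite{BL}. We write $\cA_1$ and $\cA_2$ for the Airy$_1$ and Airy$_2$ processes. Convergence of processes is meant in the sense of finite dimensional distributions.

\subsection{Flat initial condition}

\begin{thm}\label{thm:flat}
Let $\rho^{-1}\in\{2,3,\dots\}$ and $x_k(0)=k/\rho$ for $k\in\Z$. Put $\kappa_1=2^{5/3}\rho^{4/3}(1-\rho)^{1/3}$ and $\sigma_1=2^{1/3}\rho^{-1/3}(1-\rho)^{2/3}$. Under \eqref{eq:sub}, the periodic TASEP satisfies
\begin{equation}\label{eq:flat}
\frac{x_{[\kappa_1ut^{2/3}]}(t)-x_{[\kappa_1ut^{2/3}]}(0)-(1-\rho)t}{-\sigma_1t^{1/3}}\longrightarrow\cA_1(u),\qquad u\in\R.
\end{equation}
\end{thm}

As in \cite{BL}, we take the corresponding result on the line as known.

\begin{known}\label{thm:A}
For the infinite TASEP with the same initial condition, \eqref{eq:flat} holds as $t\to\infty$.
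\end{known}

For $\rho=1/2$ this is due to \cite{Sa,BFPS}. For other densities it is the totally asymmetric, flat case of the convergence to the KPZ fixed point in \cite{ACH}, since the flat fixed point at time one is $2^{1/3}\cA_1(2^{-2/3}\,\cdot\,)$ \cite{MQR}.

\subsection{Periodic step initial condition}

Now let
\begin{equation}\label{eq:stepic}
x_{k+iN}(0)=-N+k+iL,\qquad 1\le k\le N,\quad i\in\Z.
\end{equation}
Fix $\alpha\in(0,1]$ and set
\[
s_0=1-\alpha,\qquad s_j=\frac{(\sqrt{j+1-\alpha}+\sqrt{j-\alpha})^2}{4\rho^2}\quad(j\ge1).
\]
Particle $[\alpha N]$ starts to move near time $s_0N$ and meets its $j$th shock near time $s_jN$. Given an integer $j=j_N\ge0$, define
\begin{equation}\label{eq:mu}
T=\frac tN,\qquad \mu=\sqrt{\frac{j+1-\alpha}{T}},\qquad
\kappa_2(\mu)=2\mu^{4/3}(1-\mu)^{1/3},\qquad \sigma_2(\mu)=\mu^{-1/3}(1-\mu)^{2/3},
\end{equation}
and
\[
Y_N(u)=x_{[\alpha N+\kappa_2(\mu)ut^{2/3}]}(t)-(1-2\mu)t-jN/\rho .
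\]
In both theorems below $T\le s_{j+1}\le(j+2)/\rho^2$. Hence the assumption $j_N<CN^{1/2-\epsilon}$ of \cite{BL} implies \eqref{eq:sub}.

\subsubsection{Away from shocks}

\begin{thm}\label{thm:step}
Fix $\epsilon'>0$. Assume \eqref{eq:sub}, \eqref{eq:stepic} and $s_j+\epsilon'\le T\le s_{j+1}-\epsilon'$, where $j\ge1$ if $\alpha=1$. Then, for both the infinite and the periodic TASEP,
\begin{equation}\label{eq:step}
\frac{Y_N(u)-2\mu^{1/3}(1-\mu)^{1/3}ut^{2/3}}{-\sigma_2(\mu)t^{1/3}}\longrightarrow\cA_2(u)-u^2,\qquad u\in\R.
\end{equation}
\end{thm}

\subsubsection{Near shocks}

For $j\ge1$ and $T=s_j$, put
\[
\tilde\mu=\sqrt{\frac{j-\alpha}{s_j}},\qquad Q=\frac{\kappa_2(\tilde\mu)}{\kappa_2(\mu)},\qquad R=\frac{\sigma_2(\tilde\mu)}{\sigma_2(\mu)}.
\]

\begin{thm}\label{thm:shock}
Assume \eqref{eq:sub}, \eqref{eq:stepic}, $j\ge1$ and $T=s_j$. The following hold for both the infinite and the periodic TASEP.
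\begin{enumerate}[(a)]
\item The convergence \eqref{eq:step} holds for $u>0$.
\item For $u<0$,
\[
\frac{Y_N(Qu)-2\tilde\mu^{1/3}(1-\tilde\mu)^{1/3}ut^{2/3}}{-R\sigma_2(\mu)t^{1/3}}\longrightarrow\cA_2(u)-u^2 .
\]
This holds jointly with (a), and the two limits are independent.
\item If $j_N$ has a limit in $[1,\infty]$, then $Y_N(0)/(-\sigma_2(\mu)t^{1/3})$ converges in law to $\max\{\chi^{(1)},r\chi^{(2)}\}$. Here $\chi^{(1)},\chi^{(2)}$ are independent GUE Tracy-Widom variables, and $r=\lim R$, which equals $1$ if $j_N\to\infty$.
\end{enumerate}
\end{thm}

It is understood that the normalizations are defined. This matters only when $\alpha=j=1$. In that case $\tilde\mu=0$, so (b) and (c) have no meaning. If also $\rho=1/2$, then $\sigma_2(\mu)=0$ and (a) has no meaning either.

\subsection{Method and earlier work}

We keep the plan of \cite{BL}: pass to directed last passage percolation (DLPP), and confine the relevant paths to a strip in which the periodic weights are independent. Most of the work in \cite{BL} goes into this confinement. It starts from upper and lower tail estimates obtained by steepest descent. It then bounds transversal fluctuations for independent weights in three cases, and extends the bound to periodic weights by cutting the rectangle into layers. Finally it compares the possible starting points of the maximal path by a further case analysis and a crossing argument. Schmid and Sly \cite{SS} later transferred finer deviation estimates to periodic weights. On the relaxation scale, general initial conditions are treated by exact formulas in \cite{BLL} and by gluing directed landscapes in \cite{ACS}.

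We replace all of these steps by one inequality, Proposition~\ref{prop:bound}. It bounds the weight of every path by each member of a family of linear functions, indexed by $z\in[0,1]$. Taking $z$ at distance $t^{-1/3}$ from the local density gives the confinement. Taking $z=\rho\pm N/(4\rho t)$ removes all competing starting points at once. The inequality passes to periodic weights by stochastic domination (Lemma~\ref{lm:dom}). Lower tails are not needed, because a particle position is determined by whether some path has weight greater than $t$.

The tools are not new. Lemma~\ref{lm:dom} is a replacement argument of the kind used for percolation on clutters by Oxley and Welsh \cite{OW} and McDiarmid \cite{McD}. A related domination for first passage percolation is in \cite{HM}. We have not seen it applied to periodic DLPP. Lemma~\ref{lm:rains} comes from an identity of Rains \cite{Ra}. Its proof, and the idea of locating maximal paths by perturbing its parameters, are due to Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, building on \cite{BCS}. Splitting a path at a point and taking a union bound goes back to Johansson \cite{Jo}. At a shock we follow \cite{FN,BL} and cut off the ends of a path by slow decorrelation \cite{CFP}.

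We quote three results, all for the non-periodic model: Theorem~\ref{thm:A}, the Airy$_2$ limit of DLPP (Theorem~\ref{thm:B}), and the Burke property. The two limit theorems are also inputs in \cite{BL}.

\subsection{Organization of the paper}

Section~\ref{sec:dlpp} contains the estimates for DLPP. The theorems are proved in Section~\ref{sec:proof}, apart from three lemmas on the step initial condition, which are proved in Section~\ref{sec:lemmas}. Appendix~\ref{sec:app} converts the published Airy$_2$ limit into the form that we use.

\section{Periodic directed last passage percolation}\label{sec:dlpp}

Let $\bv=(L-N,-N)$, and call the sets $\bp+\Z\bv\subset\Z^2$ \emph{orbits}. Each site $\bp\in\Z^2$ carries an exponential weight $w(\bp)$ of rate $1$. Under $\PP$ the weights are independent. Under $\PP_\bv$ they are constant on each orbit and independent between orbits. The phrase ``in both models'' refers to these two laws.

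Paths are finite up/right lattice paths, and $w(\pi)$ is the sum of the weights on $\pi$. The last passage time $W(\bp,\bq)$ is the largest weight of a path from $\bp$ to $\bq$. It is $-\infty$ unless $\bp\le\bq$ coordinatewise. ``With high probability'' means with probability tending to $1$, and $o_P(1)$ denotes a term tending to $0$ in probability. Implicit constants do not depend on $N$, $t$ or $j$.

\subsection{Comparison between DLPP and periodic DLPP}

\begin{lm}\label{lm:dom}
For all $\bp,\bq$ and $s$, we have $\PP_\bv(W(\bp,\bq)>s)\le\PP(W(\bp,\bq)>s)$.
\end{lm}

\begin{proof}
Only finitely many orbits meet the rectangle with corners $\bp$ and $\bq$. We pass from $\PP_\bv$ to $\PP$ by making the weights on these orbits independent, one orbit at a time.

Consider the step for an orbit $O$, and condition on all weights outside $O$. The coordinates of $\bv$ have opposite signs, so a path visits $O$ at most once. The event $\{W(\bp,\bq)\le s\}$ is therefore either empty or of the form $\bigcap_{\br\in O}\{w(\br)\le s_\br\}$, with constants $s_\br\in(-\infty,\infty]$. Let $F$ be the distribution function of a weight. The probability of this intersection is $\min_\br F(s_\br)$ before the step and $\prod_\br F(s_\br)$ after it. Hence no step increases the probability of $\{W(\bp,\bq)\le s\}$.
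\end{proof}

\subsection{Upper tail estimate}

\begin{lm}[\cite{Ra,EJS}]\label{lm:rains}
Let $0<a<b<1$, $m,n\ge1$ and $\bq-\bp=(m-1,n-1)$. Under $\PP$,
\[
\EE\, e^{(b-a)W(\bp,\bq)}\le\Big(\frac ba\Big)^m\Big(\frac{1-a}{1-b}\Big)^n .
\]
\end{lm}

\begin{proof}
Take $\bp=(1,1)$. Put weight $0$ at the origin, and independent exponential weights of rate $b$ and $1-a$ on the positive horizontal and vertical axes, respectively. Let $\widehat W$ be the passage time from the origin, so that $\widehat W(m,n)\ge W(\bp,\bq)$. Write $\widehat W(m,n)=\widehat W(m,0)+J$.

The factor $e^{(b-a)\widehat W(m,0)}$ changes the rate of the first $m$ horizontal weights from $b$ to $a$, and multiplies the expectation by $(b/a)^m$. With boundary rates $a$ and $1-a$, the Burke property \cite[Section 4]{BCS} states that the vertical increments of $\widehat W$ along a column are independent exponentials of rate $1-a$. So $J$ is then a sum of $n$ such variables, and $e^{(b-a)J}$ has mean $((1-a)/(1-b))^n$.
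\end{proof}

Set
\[
\phi_z(\bp)=z\bp_1+(1-z)\bp_2,\qquad \Delta=t^{1/3}\log t .
\]

\begin{prop}\label{prop:bound}
Let $B\subset\Z^2$ be a deterministic set of diameter $O(t)$. In both models, with probability $1-O(1/t)$,
\begin{equation}\label{eq:bound}
z(1-z)W(\bp,\bq)\le\phi_z(\bq-\bp)+6\Delta\qquad\text{for all $\bp\le\bq$ in $B$ and all $z\in[0,1]$.}
\end{equation}
\end{prop}

\begin{proof}
The cases $z=0,1$ are trivial. Let $z\in(0,1)$ and $h=t^{-1/3}$, and take
\[
a=\frac{e^{(1-z)h}-1}{e^h-1},\qquad b=e^{zh}a .
\]
Then $0<a<b<1$ and $(1-a)/(1-b)=e^{(1-z)h}$. Since $x\le\sinh x\le xe^{x^2/6}$ for $x\ge0$,
\[
b-a=\frac{2\sinh(zh/2)\sinh((1-z)h/2)}{\sinh(h/2)}\ge z(1-z)h-h^3 .
\]
Lemmas~\ref{lm:dom} and~\ref{lm:rains} and Markov's inequality show that, in both models and for $s>0$, the event $\{W(\bp,\bq)>s\}$ has probability at most
\[
\exp\big\{h\,[\phi_z(\bq-\bp)+1-z(1-z)s]+h^3s\big\}.
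\]
Let $s$ be the minimum over $z\in(0,1)$ of $(\phi_z(\bq-\bp)+1+5\Delta)/(z(1-z))$, and use the minimizing $z$. The value at $z=1/2$ shows that $s=O(t)$, so the bound is $O(t^{-5})$. Now sum over the $O(t^4)$ pairs $\bp,\bq$.
\end{proof}

\subsection{Transversal fluctuations}

For $z\in(0,1)$, define the linear functions
\[
\ell_z(\bp)=\frac{\phi_z(\bp)}{z(1-z)}=\frac{\bp_1}{1-z}+\frac{\bp_2}{z},\qquad
\tau_z(\bp)=\partial_z\ell_z(\bp)=\frac{\bp_1}{(1-z)^2}-\frac{\bp_2}{z^2}.
\]
Note that $\tau_z(\bv)\ge L$. A strip $\{\br: c\le\tau_z(\br)<c+\tau_z(\bv)\}$ meets each orbit exactly once, so \emph{the weights in such a strip are independent in both models}.

In the rest of this section $\mu$ may depend on $t$, but stays in a fixed compact subset of $(0,1)$.

\begin{prop}\label{prop:strip}
There is a constant $C$ such that for each $\bq$, in both models, the following holds with probability $1-O(1/t)$. If a path $\pi$ from any point $\bp$ to $\bq$ satisfies $\ell_\mu(\bq-\bp)\le2t$ and $w(\pi)\ge\ell_\mu(\bq-\bp)-\Delta$, then
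\[
|\tau_\mu(\bq-\br)|\le Ct^{2/3}\log t\qquad\text{for all }\br\in\pi .
\]
\end{prop}

\begin{proof}
All such paths lie in $B=\{\br\le\bq:\ell_\mu(\bq-\br)\le2t\}$, which has diameter $O(t)$. Let $\br\in\pi$. Apply \eqref{eq:bound} to $W(\bp,\br)$ with $z=\mu$, and to $W(\br,\bq)$ with $z=\mu\pm t^{-1/3}$. By Taylor's formula,
\[
w(\pi)\le W(\bp,\br)+W(\br,\bq)\le\ell_\mu(\bq-\bp)\pm t^{-1/3}\tau_\mu(\bq-\br)+O(\Delta)
\]
for both signs. Compare this with the assumed lower bound on $w(\pi)$.
\end{proof}

\subsection{Point-to-point limit}

Put
\[
\be_\mu=\big((1-\mu)^2,\mu^2\big),\qquad \bff_\mu=\Big(\frac{1-\mu}{\mu},-1\Big).
\]
Then $\ell_\mu(\be_\mu)=1$ and $\ell_\mu(\bff_\mu)=\tau_\mu(\be_\mu)=0$. We say that a vector depending on $t$ has \emph{type $(\mu,u)$ at scale $t$} if it equals $t\be_\mu+\kappa_2(\mu)ut^{2/3}\bff_\mu+o(t^{2/3})$. Define
\[
Z_\mu(\bp,\bq)=\Big(\frac{\mu(1-\mu)}{t}\Big)^{1/3}\big(W(\bp,\bq)-\ell_\mu(\bq-\bp)\big).
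\]

\begin{known}\label{thm:B}
Let $t\to\infty$, and let $\bq^i-\bp$ have type $(\mu,u_i)$ at scale $t$ for $1\le i\le n$. Under $\PP$, the vector $(Z_\mu(\bp,\bq^i))_i$ converges in law to $(\cA_2(u_i)-u_i^2)_i$.
\end{known}

This is the standard Airy$_2$ limit of exponential DLPP. A version that allows $\mu$ to vary is in \cite{DNV}; see Appendix~\ref{sec:app}.

\begin{prop}\label{prop:ptp}
Under \eqref{eq:sub}, Theorem~\ref{thm:B} also holds for $\PP_\bv$. Moreover, in both models, with high probability the maximal paths from $\bp$ to $\bq^i$ stay within distance $O(t^{2/3}\log t)$ of the segment joining these two points.
\end{prop}

\begin{proof}
Let $W^S\le W$ be the passage time over paths in $S=\{\br:|\tau_\mu(\br-\bp)|<L/2\}$. The joint law of the variables $W^S(\bp,\bq^i)$ is the same in both models. Let $E$ be the event that $W(\bp,\bq^i)\ge\ell_\mu(\bq^i-\bp)-\Delta$ for all $i$. We have $\tau_\mu(\bq^i-\bp)=O(t^{2/3})$. So by Proposition~\ref{prop:strip}, on $E$ and outside an event of probability $O(1/t)$, the maximal paths stay as close to the segments as claimed. By \eqref{eq:sub} they then lie in $S$, and $W=W^S$ at these points.

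Theorem~\ref{thm:B} gives $\PP(E)\to1$. Hence that theorem holds for $W^S$ under $\PP$, and therefore for $W^S$ under $\PP_\bv$. Since $W\ge W^S$, we get $\PP_\bv(E)\to1$ as well. Both assertions follow.
\end{proof}

\section{Proof of theorems}\label{sec:proof}

\subsection{Map from TASEP to DLPP}

We recall the standard correspondence. Attach the jump of particle $k$ into site $a$ to the lattice point $\langle k,a\rangle:=(a-k,-k)$, and note that $\langle N,L\rangle=\bv$. The jumps that occur form the set $D=\{\langle k,a\rangle:a>x_k(0)\}$, which is closed under up/right steps.

Let $w(\langle k,a\rangle)$ be the time that particle $k$ waits at $a-1$ while $a$ is vacant. On $D$, these weights have law $\PP$ for the infinite TASEP and law $\PP_\bv$ for the periodic TASEP. The jump at $\bq$ occurs a time $w(\bq)$ after the later of the jumps at $\bq-(1,0)$ and $\bq-(0,1)$, where points outside $D$ are given time $0$. Iterating this relation gives
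\begin{equation}\label{eq:map}
x_k(t)\ge a\quad\Longleftrightarrow\quad\text{no path in $D$ ending at $\langle k,a\rangle$ has weight greater than $t$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:flat}}

Fix $u_i,y_i\in\R$ for $1\le i\le n$, and put
\[
k_i=[\kappa_1u_it^{2/3}],\qquad a_i=\lceil k_i/\rho+(1-\rho)t-\sigma_1y_it^{1/3}\rceil,\qquad \bq^i=\langle k_i,a_i\rangle .
\]
The left side of \eqref{eq:flat} at $u_i$ is at most $y_i$ exactly when $x_{k_i}(t)\ge a_i$. Since $\phi_\rho(\langle k,a\rangle)=\rho a-k$, we have
\[
D=\{\bp:\ell_\rho(\bp)>0\},\qquad \ell_\rho(\bq^i)=t+O(t^{1/3}),\qquad \bq^i-\bq^1=O(t^{2/3}).
\]
In particular $\ell_\rho(\bq^i-\bp)\le t+O(t^{1/3})$ for every $\bp\in D$. Proposition~\ref{prop:strip} therefore applies to every path in $D$ that ends at some $\bq^i$ and has weight greater than $t$. By \eqref{eq:sub}, with probability $1-O(1/t)$ in both models, all these paths lie in $S=\{\br:|\tau_\rho(\br-\bq^1)|<L/2\}$.

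Thus, up to probability $O(1/t)$, the event $\bigcap_i\{x_{k_i}(t)\ge a_i\}$ is the event that no path in $D\cap S$ ending at some $\bq^i$ has weight greater than $t$. This last event depends only on the weights in $S$, so it has the same probability in both models. Theorem~\ref{thm:A} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:step}}

For the initial condition \eqref{eq:stepic}, $D$ is the union of the quadrants with corners
\[
\bc_i=\langle(i+1)N,\,iL+1\rangle=\bc_0+i\bv,\qquad i\in\Z.
\]
We locate the time $t$ between two shocks by the parameter $\omega$, defined by
\[
\mu=\rho+\omega\beta,\qquad \beta=\frac1{4\rho T}=\frac{N}{4\rho t}.
\]

\begin{lm}\label{lm:par}
Suppose that $j+1-\alpha>0$ and $T\in[s_j,s_{j+1}]$.
\begin{enumerate}[(i)]
\item We have $|\omega|\le1$, and $\omega=-1$ at $T=s_{j+1}$. If $j\ge1$, then $\beta\le\rho$, and $\omega=1$ at $T=s_j$.
\item In Theorem~\ref{thm:step}, $\omega$ stays in a compact subset of $(-1,1)$. In Theorems~\ref{thm:step} and~\ref{thm:shock}, $\mu$ stays in a compact subset of $(0,1)$. So does $\tilde\mu$ in Theorem~\ref{thm:shock} (b) and (c).
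\end{enumerate}
\end{lm}

Fix $u,y\in\R$, put $\nu=\kappa_2(\mu)ut^{2/3}$, and define
\[
\bq=\bq(u,y)=\big\langle\,[\alpha N+\nu],\ \lceil(1-2\mu)t+jN/\rho+\nu/\mu-\sigma_2(\mu)yt^{1/3}\rceil\,\big\rangle .
\]
By \eqref{eq:map}, the left side of \eqref{eq:step} is at most $y$ exactly when $W(\bc_i,\bq)\le t$ for all $i\in\Z$. We have $(j+1-\alpha)N=\mu^2t$ and $|jL-jN/\rho|\le j\le t/N=o(t^{1/3})$. Hence
\begin{equation}\label{eq:q}
\bq-\bc_j=t\be_\mu+\nu\bff_\mu-\sigma_2(\mu)yt^{1/3}(1,0)+o(t^{1/3}).
\end{equation}
This vector has type $(\mu,u)$ at scale $t$. Applying $\ell_\mu$ to it gives
\begin{equation}\label{eq:event}
\{W(\bc_j,\bq)\le t\}=\{Z_\mu(\bc_j,\bq)\le y+o(1)\}.
\end{equation}
The next lemma disposes of the other corners.

\begin{lm}\label{lm:corners}
Assume \eqref{eq:sub}. Let $T\in[s_j,s_{j+1}]$, and let $\mu$ stay in a compact subset of $(0,1)$. In both models, with high probability, $W(\bc_{j+i},\bq)\le t$ for all $|i|\ge2$. The same holds for $i\in\{1,-1\}$ if $i\omega$ is bounded away from $-1$, or if $i\omega=-1$ and $iu<0$.
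\end{lm}

In the setting of Theorem~\ref{thm:step}, Lemmas~\ref{lm:par} and~\ref{lm:corners} remove every corner except $\bc_j$. Apply this and \eqref{eq:event} to finitely many pairs $(u,y)$. Proposition~\ref{prop:ptp} and the continuity of the Tracy-Widom distribution then give \eqref{eq:step} in both models.\qed

\subsection{Proof of Theorem~\ref{thm:shock}}

Let $T=s_j$. By Lemma~\ref{lm:par}, applied to $j$ and to $j-1$, we have $\mu=\rho+\beta$ and $\tilde\mu=\rho-\beta$. Since $4\beta t=N/\rho$, it follows that
\begin{equation}\label{eq:match}
(1-2\mu)t+\frac{jN}\rho=(1-2\tilde\mu)t+\frac{(j-1)N}\rho,\qquad
t(\be_{\tilde\mu}-\be_\mu)=\frac N\rho(1-\rho,-\rho)=\bv+O(1).
\end{equation}

\subsubsection{Parts (a) and (b)}

Here $\omega=1$. For $u>0$, Lemma~\ref{lm:corners} again leaves only $\bc_j$, and (a) follows as before.

By the first identity in \eqref{eq:match}, the left side in (b) is the left side of \eqref{eq:step} with $(j,\mu)$ replaced by $(j-1,\tilde\mu)$ and the same $T$. For this choice $\omega=-1$. For $u<0$, Lemma~\ref{lm:corners} therefore leaves only $\bc_{j-1}$, and the convergence in (b) follows. The joint statement is a consequence of the next lemma.

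\begin{lm}\label{lm:indep}
Assume \eqref{eq:sub}, $T=s_j$ and $j>\alpha$. For $1\le i\le n$, let $\bq^i-\bc_j$ have type $(\mu,u_i)$ and let $\tilde\bq^i-\bc_{j-1}$ have type $(\tilde\mu,\tilde u_i)$, both at scale $t$. In both models, the vectors $(Z_\mu(\bc_j,\bq^i))_i$ and $(Z_{\tilde\mu}(\bc_{j-1},\tilde\bq^i))_i$ converge jointly in law, and their limits are independent.
\end{lm}

\subsubsection{Part (c)}

Let $\bq=\bq(0,y)$. Lemma~\ref{lm:corners} leaves the two corners $\bc_j$ and $\bc_{j-1}$. By \eqref{eq:q} and \eqref{eq:match},
\[
\bq-\bc_{j-1}=t\be_{\tilde\mu}-\sigma_2(\tilde\mu)(y/R)t^{1/3}(1,0)+o(t^{1/3}).
\]
Therefore, in both models and up to an event of vanishing probability,
\[
\Big\{\frac{Y_N(0)}{-\sigma_2(\mu)t^{1/3}}\le y\Big\}=\big\{Z_\mu(\bc_j,\bq)\le y+o(1)\big\}\cap\big\{Z_{\tilde\mu}(\bc_{j-1},\bq)\le y/R+o(1)\big\}.
\]
If $j_N$ has a finite limit, then $R$ is eventually constant. If $j_N\to\infty$, then $\beta\to0$ and $R\to1$. By Proposition~\ref{prop:ptp} and Lemma~\ref{lm:indep}, the probability tends to $F_{GUE}(y)F_{GUE}(y/r)$.\qed

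\section{Proof of lemmas in Section~\ref{sec:proof}}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lm:par}}

Put $A=j+1-\alpha$ and $\xi=2\rho\sqrt T-\sqrt A$. Then $\omega=4\rho T(\mu-\rho)=A-\xi^2$.

If $j\ge1$, then $\xi$ increases from $\sqrt{A-1}$ to $\sqrt{A+1}$ on $[s_j,s_{j+1}]$, so $\omega$ decreases strictly from $1$ to $-1$. Also $T\ge s_1\ge1/(4\rho^2)$, so $\beta\le\rho$, with equality only if $\alpha=1$ and $T=s_1$. If $j=0$, then $A<1$ and $-\sqrt A<\xi\le\sqrt{A+1}$. So $-1\le\omega<1$, with equality exactly at $T=s_1$. This proves (i).

For (ii), let first $j\ge2$. Then $T\ge(1+\sqrt2)^2/(4\rho^2)$, so $\beta\le\rho/5$ and $\mu,\tilde\mu\in[4\rho/5,6\rho/5]$. Moreover $\xi\ge\sqrt{A/2}$, so $-d\omega/dT=4\rho^2\xi/(\xi+\sqrt A)\ge\rho^2$. This gives $|\omega|\le1-\rho^2\epsilon'$ in Theorem~\ref{thm:step}.

For $j\le1$, $T$ ranges over a fixed compact set, so strict inequalities suffice. We have seen that $|\omega|<1$ on $(s_j,s_{j+1})$. For $j=0$ we have $0<\mu^2=s_0/T<1$. For $j=1$ we have $0<\mu\le\rho+\beta\le1$ and $0\le\tilde\mu<\rho$. Here $\mu=1$ and $\tilde\mu=0$ occur only in the cases excluded after Theorem~\ref{thm:shock}.\qed

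\subsection{Proof of Lemma~\ref{lm:corners}}

Only corners with $\bc_{j+i}\le\bq$ matter. Since $\phi_{N/L}(\bv)=0$, we have $\phi_{N/L}(\bq-\bc_{j+i})=O(t)$ uniformly in $i$, so these corners are within distance $O(t)$ of $\bq$. By Proposition~\ref{prop:bound}, it suffices to find, for each $i$ in question, some $z\in[0,1]$ with
\begin{equation}\label{eq:goal}
\phi_z(\bq-\bc_{j+i})-z(1-z)t<-6\Delta .
\end{equation}
We take $z=\rho+\varsigma\beta$, where $\varsigma$ is the sign of $i$.

We first check that $z\in[0,1]$. For $j\ge1$ this follows from $\beta\le\rho$. Let $j=0$. If $i<0$, the second coordinate of $\bq-\bc_i$ is $(1-\alpha+i)N+o(N)<0$, so the corner does not matter. If $i>0$ and $z>1$, then $\beta>1/2$ and $L-N\ge2\beta t-1>t-1$. This exceeds the first coordinate $(1-\mu)^2t+o(t)$ of $\bq-\bc_0$, so again the corner does not matter.

Direct substitution gives
\[
\phi_z(\be_\mu)-z(1-z)=(z-\mu)^2,\qquad \phi_z(\bff_\mu)=\frac{z-\mu}{\mu},\qquad \phi_z(\bv)=4\beta t(z-\rho)+O(1).
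\]
By \eqref{eq:q} and $z-\mu=(\varsigma-\omega)\beta$, the left side of \eqref{eq:goal} equals
\begin{equation}\label{eq:gap}
t\beta^2\big[(\varsigma-\omega)^2-4|i|\big]+\frac{\nu\beta}{\mu}(\varsigma-\omega)+O(t^{1/3}+|i|).
\end{equation}
Since $\beta=N/(4\rho t)$, assumption \eqref{eq:sub} gives $t\beta^2\gg t^{2/3}\beta\gg\Delta$.

If $|i|\ge2$, the bracket in \eqref{eq:gap} is at most $-2|i|$. If $|i|=1$ and $i\omega$ is bounded away from $-1$, the bracket is at most a negative constant. In these two cases the first term dominates, and \eqref{eq:goal} holds. If $|i|=1$ and $i\omega=-1$, the bracket vanishes and the second term is $2iu\,\kappa_2(\mu)t^{2/3}\beta/\mu$. This gives \eqref{eq:goal} when $iu<0$.\qed

\subsection{Proof of Lemma~\ref{lm:indep}}

We use an elementary fact (compare \cite{BC}):
\begin{equation}\label{eq:order}
\text{if $X\ge X'-o_P(1)$ and $X,X'$ have the same limit law, then $X-X'=o_P(1)$.}
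\end{equation}
Indeed, the bounded variable $\arctan X-\arctan X'$ has mean tending to $0$, and its negative part is $o_P(1)$. So it tends to $0$ in $L^1$, and \eqref{eq:order} follows by tightness.

Define $\eta>0$ by $\eta^2=t^{2/3}(\log t)/N$. Then $\eta\to0$, and $\eta t\to\infty$ because $t\ge N$. Cut off the two ends of the route from $\bc_{j-1}$ by setting
\[
\bp=\bc_{j-1}+[\eta t\be_{\tilde\mu}],\qquad \br^i=\tilde\bq^i-[\eta t\be_{\tilde\mu}],
\]
with integer parts taken coordinatewise. Concatenating paths gives
\[
W(\bc_{j-1},\tilde\bq^i)\ge W(\bc_{j-1},\bp)+W(\bp,\br^i)+W(\br^i,\tilde\bq^i)-w(\bp)-w(\br^i).
\]
By Proposition~\ref{prop:ptp} at scale $\eta t$, each end piece differs from the value of $\ell_{\tilde\mu}$ on its displacement by $t^{1/3}o_P(1)$. The middle displacement has type $(\tilde\mu,\tilde u_i)$ at scale $(1-2\eta)t$. Hence \eqref{eq:order} applies and gives
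\[
Z_{\tilde\mu}(\bc_{j-1},\tilde\bq^i)=Z_{\tilde\mu}(\bp,\br^i)+o_P(1).
\]

It remains to separate the middle pieces from the paths that start at $\bc_j$. Let
\[
\psi(\br)=\frac{\tau_\mu(\br-\bc_j)}{\tau_\mu(\bv)} .
\]
For $0\le s\le1$ we have $\psi(\bc_j+st\be_\mu)=0$. By \eqref{eq:match} we also have $\psi(\bc_{j-1}+st\be_{\tilde\mu})=-1+s+O(1/N)$. So by Proposition~\ref{prop:ptp}, with high probability, $\psi=O(\eta^2)$ on the maximal paths from $\bc_j$ to $\bq^i$, and $\psi$ is within $O(\eta^2)$ of $[-1+\eta,-\eta]$ on the maximal paths from $\bp$ to $\br^i$. The two families of passage times then coincide with their restrictions to the strips
\[
\{-\eta/2\le\psi<\eta/2\}\qquad\text{and}\qquad\{-1+\eta/2\le\psi<-\eta/2\},
\]
respectively. These strips are disjoint, and their union meets each orbit once. The two restricted families are therefore independent in both models. Each converges by Proposition~\ref{prop:ptp}, and the lemma follows.\qed

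\appendix
\section{The form of the Airy$_2$ limit}\label{sec:app}

We derive Theorem~\ref{thm:B} from the following result \cite[Corollary 6.2]{DNV}. Let $m,n\to\infty$ in any way. Let $g(x)=(\sqrt x+\sqrt n)^2$, let $\bar g$ be its tangent line at $x=m$, and put
\[
\gamma=2m^{2/3}n^{-1/3}g(m)^{1/3},\qquad \lambda=(mn)^{-1/6}g(m)^{2/3}.
\]
Then under $\PP$, with $x=m+[\gamma u]$, the process $\big(W((1,1),(x,n))-\bar g(x)\big)/\lambda$ converges in law to $\cA_2(u)-u^2$, uniformly on compact sets.

Take $\bp=(1,1)$, a row $n=\mu^2t+O(t^{2/3})$, and $m=[n(1-\mu)^2/\mu^2]$. Then
\[
\gamma\sim\kappa_2(\mu)t^{2/3}\frac{1-\mu}{\mu^2},\qquad \lambda\sim\Big(\frac t{\mu(1-\mu)}\Big)^{1/3},
\]
and $\bar g(x)=\ell_\mu(x,n)+O(1)$ for $x=m+O(t^{2/3})$. Let $\br^i$ be a lattice point of row $n$ nearest to the line $\bq^i+\R\be_\mu$. Since $\bff_\mu+\mu^{-2}\be_\mu=((1-\mu)/\mu^2,0)$, we have $\br^i=(m+\gamma(u_i+o(1)),n)$. Hence $(Z_\mu(\bp,\br^i))_i$ converges to $(\cA_2(u_i)-u_i^2)_i$. Choosing $n$ to be the row of $\bq^i$ proves Theorem~\ref{thm:B} for a single point.

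For several points, use slow decorrelation as in \cite{CFP}. Take $n=[\mu^2t-Kt^{2/3}]$ with a large constant $K$. Then $\bq^i-\br^i$ has type $(\mu,0)$ at a scale of order $t^{2/3}$. By the single point case, $W(\br^i,\bq^i)=\ell_\mu(\bq^i-\br^i)+t^{1/3}o_P(1)$. Concatenating paths gives $Z_\mu(\bp,\bq^i)\ge Z_\mu(\bp,\br^i)-o_P(1)$. The two variables have the same limit law, so by \eqref{eq:order} they differ by $o_P(1)$. This proves Theorem~\ref{thm:B}.

\end{document}
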